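# Over-twisted critical points and length minimizing property of Hamiltonian paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Oh asserts that an autonomous Hamiltonian path on a closed symplectic manifold minimizes the Hofer length in its homotopy class, provided that its contractible one-periodic orbits are constant and non-degenerate and its extrema are generically under-twisted. We show by an elementary example on the quadric threefold that this is false. We then prove the assertion on arbitrary closed symplectic manifolds when *every* critical point is generically under-twisted. The proof rests on one energy identity and the standard virtual counts of Floer theory, and uses no spectral invariants.

**Contents**

§1. Introduction
§2. Preliminaries
§3. Construction of a counterexample
§4. A criterion for the length minimizing property
§5. The case of under-twisted Hamiltonians

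## §1. Introduction

Let $(M,\omega)$ be a closed connected symplectic manifold. Hofer [H1] measures the path $\phi_H^t$, $0\le t\le 1$, of a Hamiltonian $H$ of mean zero by
$$
\|H\|=E^-(H)+E^+(H),\qquad E^-(H)=\int_0^1-\min H_t\,dt,\qquad E^+(H)=\int_0^1\max H_t\,dt .
$$
We write $F\sim G$ if the paths of $F$ and $G$ are homotopic with fixed ends. We call $G$ *length minimizing in its homotopy class* if $\|G\|\le\|F\|$ for all $F\sim G$.

For autonomous $G$, minimality has been derived from the absence of non-constant closed orbits of period at most one. This was done by Hofer [H2] on $\mathbb C^n$, and by Lalonde–McDuff [LM] on surfaces and weakly exact manifolds. Entov [En], McDuff–Slimowitz [MS] and Oh [Oh1] treated more general manifolds, with conditions on the linearized flows. Kerman and Lalonde [KL] found that on symplectically aspherical manifolds only the orbits of period exactly one matter, once the extrema satisfy the following condition.

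**Definition 1.1.** A critical point $x$ of $G:M\to\mathbb R$ is *non-degenerate in the Floer theoretic sense* if $1$ is not an eigenvalue of $d\phi_G^1(x)$. It is *generically under-twisted* if $1$ is not an eigenvalue of $d\phi_G^T(x)$ for any $0<T\le1$.

The main theorem of [Oh2], Theorem II there, asserts that on any closed $(M,\omega)$ an autonomous $G$ is length minimizing in its homotopy class under three hypotheses:

1. every contractible one-periodic orbit of $G$ is constant;
2. some global maximum point and some global minimum point of $G$ are generically under-twisted;
3. every critical point of $G$ is non-degenerate in the Floer theoretic sense.

Our aim was a simpler proof of this assertion. No proof of it can be given, because it is false.

**Theorem I.** *On the smooth quadric in $\mathbb CP^4$ there is an autonomous Hamiltonian $G$ that satisfies (1), (2) and (3), and a Hamiltonian $F\sim G$ with $\|F\|<\|G\|$ and $E^-(F)<E^-(G)$.*

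The proof uses no Floer theory. Since the spectral invariant satisfies $\rho(G;1)=\rho(F;1)\le E^-(F)$, the example also refutes the identity $\rho(G;1)=E^-(G)$ of [Theorem IV, Oh2].

In [Oh2], hypothesis (3) is explained as the absence of non-zero periodic orbits of the linearized flow, and the period is not named. The usual meaning of the term is period one, as in Definition 1.1. Excluding all periods would leave no Hamiltonians, since the linearized flow at a maximum always has a non-zero periodic point. The remaining possibility is to exclude all periods up to one. We prove the assertion in full under this stronger reading.

**Theorem II.** *Let $(M,\omega)$ be any closed symplectic manifold. Suppose that the autonomous Hamiltonian $G$ satisfies (1) and that all of its critical points are generically under-twisted. Then $E^\pm(G)\le E^\pm(F)$ for all $F\sim G$. In particular $G$ is length minimizing in its homotopy class.*

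Non-constant orbits of period less than one are allowed here, in contrast with [MS]. We derive Theorem II from the following criterion, which adds one hypothesis to Oh's statement.

**Theorem III.** *Let $G$ satisfy (1), (2) and (3). Suppose that for some compatible almost complex structure, every gradient line of $G$ is regular as a solution of Floer's equation. Then $E^\pm(G)\le E^\pm(F)$ for all $F\sim G$.*

The scheme of [Oh2] needs the spectral invariants and their homotopy invariance, a fundamental Floer cycle transferred from an auxiliary Morse function, and a non-pushing down lemma for that cycle. In §4 we replace these by one count of planes asymptotic to the minimum of $G$. An energy identity shows that the count is $\pm1$ for $G$ and $0$ for a shorter competitor. Like [Oh2], we quote the virtual perturbation theory of Fukaya–Ono and Liu–Tian, including its circle-invariant form. In §5 we verify the regularity hypothesis of that form, which is the step missing from [Oh2] (see Remark 4.3).

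Several ingredients are borrowed.

- The count of planes comes from [PSS], and the action of Hamiltonian loops on solutions from [Se]. Energy estimates of this kind were applied to Hofer's geometry in [Po], [Sc], [En] and [Oh1].
- That the energy forces a solution at the extremum to be constant is the idea of [Proposition 5.2, KL].
- Lemma 5.3 is a variant of an argument of [SZ]. The regularity of gradient lines of Hamiltonians that are not small was studied in [MS] and [Us].
- The shortening in §3 is in the spirit of [LM]. The quadric threefold, and the combination of a Hamiltonian symmetry with finite dimensional Morse theory, also appear in recent counterexamples to versions of the Arnold conjecture [OA1], [OA2].

## §2. Preliminaries

We use the convention $X_H\rfloor\omega=dH$. The path $\phi_H^t\phi_L^t$ is generated by $H_t+L_t\circ(\phi_H^t)^{-1}$. The inverse path of $H$ is generated by $\overline H_t=-H_t\circ\phi_H^t$, so $E^+(H)=E^-(\overline H)$. To compare $E^\pm(F)$ with $E^\pm(G)$ it is enough that $F_t$ and $G$ have the same mean, so we may add constants to $G$.

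For a smooth family $F^\lambda$, variation of constants gives
$$
(d\phi^t_{F^\lambda})^{-1}\,\partial_\lambda\phi^t_{F^\lambda}=X_{S^\lambda_t},\qquad S^\lambda_t=\int_0^t(\partial_\lambda F^\lambda_s)\circ\phi^s_{F^\lambda}\,ds. \tag{2.1}
$$
Suppose that the $F^\lambda$ have mean zero and a common time-one map. Then $S_1^\lambda$ is constant and has mean zero. Hence (compare [Sc], [Oh3])
$$
S^\lambda_1\equiv0. \tag{2.2}
$$

The rest of this section is not needed for Theorem I. Let $G$ be autonomous and satisfy (1) and (3). Let $J$ be a time-independent compatible almost complex structure. For the metric $g=\omega(\cdot,J\cdot)$ we have $\nabla G=JX_G$, and Floer's equation on $\mathbb R\times S^1$, $S^1=\mathbb R/\mathbb Z$, reads
$$
\partial_\tau u+J\,\partial_tu=\nabla G(u). \tag{2.3}
$$
Its $t$-independent solutions are the *gradient lines*, and $G$ increases along them. A solution is *regular* if the linearized operator at it is surjective.

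Identify $\mathbb R\times S^1$ with $\mathbb C\setminus\{0\}$ by $z=e^{2\pi(\tau+it)}$. A *cap* is a pair $\kappa=(\kappa_1,\kappa_2)$ of smooth functions on $\mathbb R\times S^1\times M$, equal to $(0,0)$ for $\tau\le0$ and to $(0,G)$ for $\tau\ge1$. It defines an equation for $v:\mathbb C\to M$,
$$
\partial_\tau v-X_{\kappa_1}(v)+J\big(\partial_tv-X_{\kappa_2}(v)\big)=0. \tag{2.4}
$$
A finite energy solution tends at infinity to a critical point $x$ of $G$. It therefore represents a class $A\in\Gamma=\pi_2(M)/(\ker\omega\cap\ker c_1)$.

For $a=(x,A)$, let $\mathcal P_\kappa(a)$ be the Gromov–Floer compactification of the space of these solutions. An element of it consists of one solution of (2.4), followed by a possibly empty chain of solutions of (2.3), with $J$-holomorphic spheres attached. The configuration ends at $x$ and has total class $A$.

We quote the following facts.

**Theorem 2.1 (Virtual counts).** *One can define rational numbers $n(a,b)$, the matrix coefficients of the Floer boundary operator of $(G,J)$, and for each cap $\kappa$ rational numbers $n_\kappa(a)$, with the following properties.*

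*(a) If $\mathcal P_\kappa(a)$ is empty, then $n_\kappa(a)=0$. If it consists of a single solution of (2.4), regular and of index zero, then $n_\kappa(a)=\pm1$.*

*(b) For any two caps $\kappa,\kappa'$ there are rational numbers $m(a)$ such that, for every $b$,*
$$
n_{\kappa'}(b)-n_\kappa(b)=\sum_a m(a)\,n(a,b),
$$
*with finitely many non-zero terms.*

*(c) If all gradient lines are regular, the perturbations defining these numbers can be chosen so that $n((x,A),(y,B))=0$ unless a non-constant gradient line runs from $x$ to $y$.*

Parts (a) and (b) say that the count of planes of [PSS] gives a Floer chain that is well defined up to a boundary. On general $M$ the counts are made by the method of [FOn] and [LT]; see also [FOOO2].

Part (c) is the circle-invariant perturbation of [§22, FOn] and [LT], with detailed accounts in [FOOO1] and [§10, Pa]. The original papers take $G$ to be $C^2$-small, which serves to secure (1), (3) and the regularity of the gradient lines. See [Us] for its use when $G$ is not small.

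## §3. Construction of a counterexample

Let
$$
M=\{z_0z_4=z_1^2+z_2^2+z_3^2\}\subset\mathbb CP^4,\qquad K=\frac{|z_4|^2-|z_0|^2}{|z_0|^2+\dots+|z_4|^2},
$$
with the Fubini–Study form for which lines have area one. Then $K$ generates the circle action
$$
\phi_K^t[z]=[e^{2\pi it}z_0:z_1:z_2:z_3:e^{-2\pi it}z_4],\qquad\phi_K^1=\mathrm{id}.
$$
The function $K$ is Morse–Bott, and its critical set is the fixed point set of the action. This set has three components:

- the unique minimum point $p_-=[1:0:0:0:0]$, where $K=-1$;
- the unique maximum point $p_+=[0:0:0:0:1]$, where $K=1$;
- the conic $C=M\cap\{z_0=z_4=0\}$.

In the affine coordinates $z_1,z_2,z_3$ at $p_\pm$, the action is multiplication by $e^{\pm2\pi it}$.

**Lemma 3.1.** *There are an invariant Morse function $f$ on $M$ and a point $q\in M$ such that $f=-K$ near $p_\pm$ and $f(q)>1$.*

*Proof.* Extend a Morse function on $C$ to a function on $M$ that vanishes near $p_\pm$, and let $k$ be its average over the circle. For small $\sigma>0$ the invariant function $f_0=-K+\sigma k$ is Morse. This is the usual perturbation of a Morse–Bott function.

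Choose $q\in C$ with $df_0(q)\ne0$. The exponential map of an invariant metric identifies the action near $q$ with an orthogonal action on $T_qM$, which preserves $\ker df_0(q)$. Let $y\in\mathbb R^5$ be the orthogonal projection to this kernel, and put $x=f_0-f_0(q)$. Then $(x,y)$ are coordinates on a small ball $x^2+|y|^2<r^2$ around $q$, away from $p_\pm$. Both $x$ and $|y|$ are invariant.

Take a smooth $b:\mathbb R\to\mathbb R$ with $b(0)=1$ and $b=0$ on $[r^2/2,\infty)$. For $R>0$ put
$$
f=f_0+R\,b(x^2+|y|^2)
$$
in the ball and $f=f_0$ outside. This function is smooth and invariant. Its critical points in the ball are the solutions of
$$
1+2Rx\,b'=0,\qquad b'\,y=0.
$$
The first equation forces $b'\neq0$, so $y=0$. At such a point the Hessian is block diagonal, with blocks $R\frac{d}{dx}\big(2xb'(x^2)\big)$ and $2Rb'\cdot\mathrm{Id}$.

Thus $f$ is Morse whenever $-1/R$ is a regular value of $x\mapsto2xb'(x^2)$. By Sard's theorem there are arbitrarily large such $R$. We take one with $f(q)=f_0(q)+R>1$. ∎

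*Proof of Theorem I.* Fix $f$ as in the lemma, and for small $\epsilon>0$ set
$$
G=K+\epsilon f .
$$
Since $f$ is invariant, the flows of $K$ and $f$ commute. Hence
$$
\phi_G^t=\phi_f^{\epsilon t}\phi_K^t,\qquad\phi_G^1=\phi_f^\epsilon. \tag{3.1}
$$

*Hypothesis (1).* The periods of the non-constant closed orbits of a smooth vector field on a closed manifold have a positive lower bound [Y]. So for small $\epsilon$ the fixed points of $\phi_G^1=\phi_f^\epsilon$ are exactly the critical points of $f$. These form a finite invariant set, so each is fixed by the circle action. Each is therefore critical for $K$, and hence for $G$. Thus all one-periodic orbits of $G$ are constant.

*Hypothesis (3).* A critical point of $G$ is fixed by $\phi_G^1$, so it is one of the finitely many critical points of $f$. There $d\phi_G^1=\exp(\epsilon B)$, where $B$ is the linearization of $X_f$. Since $f$ is Morse, $B$ is invertible. Hence $1$ is not an eigenvalue of $\exp(\epsilon B)$ for small $\epsilon>0$.

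*Hypothesis (2).* On fixed neighborhoods of $p_\pm$ we have $G=(1-\epsilon)K$, and outside them $|K|$ is bounded by a constant less than $1$. So for small $\epsilon$ the global extrema of $G$ are $p_\pm$, and
$$
\min G=-1+\epsilon,\qquad\max G=1-\epsilon. \tag{3.2}
$$
The linearized flow at $p_\pm$ is multiplication by $e^{\pm2\pi i(1-\epsilon)T}$. This differs from $1$ for $0<T\le1$.

*A shorter path.* Since $M\setminus\{p_+\}$ is connected, there is a Hamiltonian isotopy $\psi_s$, independent of $\epsilon$, with
$$
\psi_0=\mathrm{id},\qquad\psi_1(p_-)=q,\qquad\psi_1(p_+)=p_+ .
$$
Each of the paths
$$
t\mapsto\phi_f^{\epsilon t}\,\psi_s\,\phi_K^t\,\psi_s^{-1},\qquad 0\le s\le1,
$$
runs from the identity to $\phi_f^\epsilon$. For $s=0$ it is the path of $G$, by (3.1). So the Hamiltonian $F$ of the path with $s=1$ satisfies $F\sim G$. It is
$$
F_t=\epsilon f+K\circ\psi_1^{-1}\circ\phi_f^{-\epsilon t}=(K+\epsilon f\circ\psi_1)\circ\psi_1^{-1}\circ\phi_f^{-\epsilon t}.
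$$
Thus $F_t$ has the same mean as $G$, and the same extreme values as $K+\epsilon f\circ\psi_1$.

Let $x_\epsilon$ minimize the last function. Then $x_\epsilon\to p_-$ as $\epsilon\to0$, and
$$
-1+\epsilon f(\psi_1(x_\epsilon))\le\min F_t\le-1+\epsilon f(q).
$$
The same argument applies at the maximum, where $f(\psi_1(p_+))=-1$. We obtain
$$
\min F_t=-1+\epsilon f(q)+o(\epsilon),\qquad\max F_t=1-\epsilon+o(\epsilon).
$$
By (3.2), both $\|G\|-\|F\|$ and $E^-(G)-E^-(F)$ are of the form $\epsilon(f(q)-1)+o(\epsilon)$. This is positive for small $\epsilon$. ∎

## §4. A criterion for the length minimizing property

In this section we prove Theorem III. Let $p$ be a generically under-twisted global minimum point of $G$. Let $F^\lambda$, $0\le\lambda\le1$, be Hamiltonians of mean zero with a common time-one map, with $F^0=G$ and $F^1=F$. Then
$$
h^\lambda_t=\phi^t_{F^\lambda}(\phi^t_G)^{-1}
$$
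is a family of loops with $h^0_t=\mathrm{id}$. If $L^\lambda$ generates $h^\lambda$, then $F_t^\lambda=L_t^\lambda+G\circ(h_t^\lambda)^{-1}$.

We may replace $h^\lambda_t$ by $h^\lambda_{\chi(t)}$, where $\chi:[0,1]\to[0,1]$ equals $0$ near $0$ and $1$ near $1$. If $\int|\chi'-1|\,dt$ is small, this changes $E^-(F)$ arbitrarily little. So we assume that $h^\lambda$ and $F^\lambda$ are smooth in $t\in S^1$.

Fix a smooth non-decreasing function $\beta(\tau)$, equal to $0$ for $\tau\le0$ and to $1$ for $\tau\ge1$. For $u:\mathbb C\to M$ consider
$$
\partial_\tau u+J^\lambda_{\tau,t}\big(\partial_tu-\beta(\tau)X_{F^\lambda_t}(u)\big)=0,\qquad J^\lambda_{\tau,t}=\big(h_t^{\lambda\beta(\tau)}\big)_*J. \tag{4.1}
$$
By (2.1), the substitution $u=h_t^{\lambda\beta(\tau)}(v)$ turns (4.1) into (2.4) for a cap $\kappa^\lambda$. We measure $\partial_\tau u$ in the metric of $J^\lambda_{\tau,t}$.

**Lemma 4.1.** *Take an element of $\mathcal P_{\kappa^\lambda}(p,0)$. Let $u$ be its plane, written as a solution of (4.1), and let $e\geq 0$ be the total energy of its cylinders and spheres. Then*
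$$
e+\iint|\partial_\tau u|^2\le E^-(F^\lambda)-E^-(G). \tag{4.2}
$$

*Proof.* Suppose that the plane $v$ tends to $x$ and has class $A$. Then $u$ tends to the orbit $\gamma_\lambda(t)=h^\lambda_t(x)=\phi^t_{F^\lambda}(x)$. Equation (4.1) gives
$$
|\partial_\tau u|^2=\omega(\partial_\tau u,\partial_tu)+\beta\,dF_t^\lambda(\partial_\tau u).
$$
Integrating by parts, we get
$$
\iint|\partial_\tau u|^2=\Big(\int u^*\omega+\int_0^1F^\lambda_t(\gamma_\lambda(t))\,dt\Big)-\iint\beta'(\tau)F^\lambda_t(u). \tag{4.3}
$$

To evaluate the bracket, keep the map $v$ fixed and let $\lambda$ vary in $u=h_t^{\lambda\beta(\tau)}(v)$. By Stokes' theorem, the $\lambda$-derivative of $\int u^*\omega$ is $-\int_0^1 dF_t^\lambda(\partial_\lambda\gamma_\lambda)\,dt$. So the derivative of the bracket is $S_1^\lambda(x)$, which vanishes by (2.2). The bracket therefore equals its value $\omega(A)+G(x)$ at $\lambda=0$.

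The cylinders and spheres lead from $x$ to $p$ and have total class $-A$, so $e=-\omega(A)+G(p)-G(x)$. Adding this to (4.3), we obtain
$$
e+\iint|\partial_\tau u|^2=G(p)-\iint\beta'F^\lambda_t(u)\le G(p)-\int_0^1\min F_t^\lambda\,dt .
$$
This is (4.2). ∎

**Lemma 4.2.** *We have $n_{\kappa^0}(p,0)=\pm1$.*

*Proof.* For $\lambda=0$ the right hand side of (4.2) is zero. So $\mathcal P_{\kappa^0}(p,0)$ consists of the constant plane $p$ alone. The linearized operator there is
$$
D\xi=\partial_\tau\xi+J\big(\partial_t\xi-\beta X_Q(\xi)\big),\qquad\xi:\mathbb C\to T_pM,
$$
where $Q>0$ is the quadratic part of $G$ at $p$. If $D\xi=0$ and $\xi$ decays, the computation (4.3) in the vector space $T_pM$ gives
$$
\iint|\partial_\tau\xi|^2=-\iint\beta'Q(\xi)\le0 .
$$
Thus $D$ is injective.

Since $p$ is generically under-twisted, $D$ remains Fredholm when $Q$ is replaced by $cQ$, $0<c\le1$. We can then deform through small positive forms to $c|\xi|^2/2$, for which $D=\partial_\tau+J\partial_t-c\beta$. Conjugation by $\exp(c\int_0^\tau\beta)$ turns this into the operator $\bar\partial$ on maps $S^2\to T_pM$ that vanish at $\infty$, which has index zero.

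So $D$ is bijective, and Theorem 2.1 (a) applies. ∎

*Proof of Theorem III.* No non-constant gradient line ends at the minimum $p$. By Theorem 2.1 (c), $n(a,(p,0))=0$ for every $a$. Theorem 2.1 (b) and Lemma 4.2 then give
$$
n_{\kappa^1}(p,0)=n_{\kappa^0}(p,0)=\pm1 .
$$
Hence $\mathcal P_{\kappa^1}(p,0)$ is non-empty, and (4.2) yields $E^-(G)\le E^-(F)$.

The function $-G$ satisfies the same hypotheses with the same $J$, by the substitution $(\tau,t)\mapsto(-\tau,-t)$ in (2.3). Applying the above to $\overline F\sim-G$ gives $E^+(G)\le E^+(F)$. ∎

**Remark 4.3.** This remark is not used in any proof. The proof of [Theorem 5.1, Oh2] observes that the circle acts without fixed points on each compactified moduli space of index one ending at the minimum. It concludes that an invariant perturbation makes this space empty.

However, the perturbation must agree at broken trajectories with the perturbations of their pieces, and a piece can be a gradient line. When over-twisted critical points are present, a gradient line that is transverse in the sense of Morse theory can have Fredholm index $-1$. It can then be followed by a $t$-dependent trajectory of index $2$. A small invariant perturbation does not remove such a line, whereas a perturbation defining the Floer complex must. This is why the hypothesis of Theorem 2.1 (c) concerns all gradient lines. By Theorem III, the example of §3 violates it for every $J$.

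## §5. The case of under-twisted Hamiltonians

We now arrange the regularity hypothesis of Theorem III. The first step makes the Hessians at the critical points small.

**Lemma 5.1.** *Let $G$ be as in Theorem II and let $0<\nu<1$. Then $G$ is a uniform limit of functions that satisfy the hypotheses of Theorem II, have the same critical points as $G$, and have there $\nu$ times the Hessian of $G$.*

*Proof.* The critical points are non-degenerate, hence finite in number, and we treat them one at a time. Take Darboux coordinates $z$ centered at one of them. After subtracting a constant, $G=Q+O(|z|^3)$ with $Q$ quadratic.

Let $\theta:\mathbb R\to[\nu,1]$ be smooth, equal to $\nu$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For small $\eta>0$ put
$$
c_\eta(z)=\theta(\eta\log|z|),\qquad G_\eta=c_\eta G .
$$
Then $G_\eta=\nu G$ near $0$, and $G_\eta=G$ outside the ball $B_\eta$ of radius $e^{-1/\eta}$. Since $|dc_\eta|\le C\eta/|z|$, we have
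$$
|X_{G_\eta}(z)-c_\eta(z)X_Q(z)|\le C(\eta+|z|)\,|z|, \tag{5.1}
$$
with constants independent of $\eta$.

It suffices to show that for small $\eta$ the origin is the only one-periodic orbit of $G_\eta$, constant or not, that meets $B_\eta$. Otherwise there are such orbits $z_\eta$, with $0\ne z_\eta(0)\in B_\eta$, for a sequence $\eta\to0$.

By (5.1) we have $|\dot z_\eta|\le C|z_\eta|$, so $|z_\eta(t)|/|z_\eta(0)|$ stays in $[e^{-C},e^C]$. Hence the orbit stays in the chart, and $c_\eta$ varies along it by $O(\eta)$. By (5.1) and the Arzelà–Ascoli theorem, a subsequence of $z_\eta/|z_\eta(0)|$ converges to a non-zero one-periodic orbit of $cX_Q$ for some $c\in[\nu,1]$. This is impossible at a generically under-twisted point. ∎

The second step stretches the metric in the direction of the gradient. The norm of a two-form will mean its maximum on pairs of unit vectors.

**Lemma 5.2.** *Let $G$ be a Morse function and $J_0$ a compatible almost complex structure with metric $g_0$. Suppose that the Hessian of $G$ has operator norm less than $\pi$ at every critical point. Then there is a compatible $J$, with metric $g$ and gradient $\nabla G$, such that the gradient flow is Morse–Smale and*
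$$
|\mathcal L_{\nabla G}\,\omega|_g<4\pi\quad\text{on }M. \tag{5.2}
$$

*Proof.* The subscript $0$ refers to $g_0$. Put $X=X_G$, $N=J_0X$, $r=|N|_0$ and $\alpha=N\rfloor\omega$. For $\delta>0$ let $\ell=\delta^2/(\delta^2+r^2)$. Away from the critical points define
$$
JX=\ell N,\qquad JN=-\ell^{-1}X,\qquad J=J_0\ \text{ on }\{X,N\}^\perp .
$$
The associated metric is
$$
g=g_0+\delta^{-2}\,dG\otimes dG-(\delta^2+r^2)^{-1}\alpha\otimes\alpha ,
$$
so $J$ extends smoothly to $M$. The new gradient is $\ell N$. Therefore
$$
\mathcal L_{\nabla G}\,\omega=d(\ell\alpha)=\ell\,d\alpha+d\ell\wedge\alpha .
$$

From $|\alpha|_0=r$ and $|d(r^2)|_0\le2r|\nabla_0N|_0$ we get $|d\ell\wedge\alpha|_0\le2\ell\,|\nabla_0N|_0$. The identity map $(TM,g)\to(TM,g_0)$ has singular values $\ell^{-1/2},1,\dots,1,\ell^{1/2}$, so it expands areas by at most $\ell^{-1/2}$. It follows that
$$
|\mathcal L_{\nabla G}\,\omega|_g\le\ell^{1/2}\,w,\qquad w=|d\alpha|_0+2|\nabla_0N|_0 .
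$$

The function $w$ is continuous and independent of $\delta$. At a critical point $\nabla_0N$ is the Hessian and $|d\alpha|_0\le2|\nabla_0N|_0$. So $w<4\pi$ on a neighborhood of the critical set. We have $\ell\le1$ everywhere, and outside that neighborhood $\ell\to0$ uniformly as $\delta\to0$. This gives (5.2) for small $\delta$.

Finally, (5.2) is a $C^1$-open condition on $J$. The compatible $J$ for which the gradient flow of a given Morse function is Morse–Smale are dense [§8, SZ], so a small perturbation finishes the proof. ∎

**Lemma 5.3.** *Suppose that all critical points of $G$ are generically under-twisted, that the gradient flow is Morse–Smale, and that (5.2) holds. Then every gradient line is regular.*

*Proof.* Along a gradient line from $x$ to $y$, the linearization of (2.3) is
$$
D\xi=D_0\xi+J\partial_t\xi,\qquad D_0\xi=\nabla_\tau\xi-\nabla_\xi\nabla G .
$$
Here $D_0$ is the Lie derivative along the gradient flow.

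The index of $D$ is the difference of the Conley–Zehnder indices at the ends [SZ]. By under-twistedness these do not change when $G$ is replaced by $cG$, $0<c\le1$. So the index is the difference $\operatorname{ind}y-\operatorname{ind}x$ of the Morse indices. By the Morse–Smale condition, this is the dimension of the space of $t$-independent elements of $\ker D$. It remains to show that $\ker D$ has no other elements.

Averaging over $t$ commutes with $D$, so let $\xi\in\ker D$ have mean zero in $t$. Put
$$
I(\tau)=\int_0^1\omega(\xi,\partial_t\xi)\,dt .
$$
We differentiate, integrate by parts in $t$, and use $D_0\xi=-J\partial_t\xi$. With norms taken in $L^2(S^1)$, this gives
$$
\begin{aligned}
I'&=\int_0^1(\mathcal L_{\nabla G}\,\omega)(\xi,\partial_t\xi)\,dt+2\int_0^1\omega(D_0\xi,\partial_t\xi)\,dt\\
&\ge-\max|\mathcal L_{\nabla G}\,\omega|_g\,\|\xi\|\,\|\partial_t\xi\|+2\|\partial_t\xi\|^2 .
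\end{aligned}
$$
Wirtinger's inequality $\|\xi\|\le\frac1{2\pi}\|\partial_t\xi\|$ and (5.2) show that $I'\ge c\|\partial_t\xi\|^2$ for some $c>0$. Elements of $\ker D$ decay exponentially with their derivatives, so $I\to0$ at both ends. Hence $\partial_t\xi=0$, and so $\xi=0$. ∎

*Proof of Theorem II.* The Hamiltonians $F\sim G$ are those of the form $F_t=L_t+G\circ h_t^{-1}$, where $L$ has mean zero and generates a contractible loop $h$. For a fixed loop, the inequalities $E^\pm(G)\le E^\pm(F)$ pass to uniform limits in $G$.

Fix a compatible $J_0$. By Lemma 5.1 we may therefore assume that the Hessians of $G$ at its critical points have norm less than $\pi$. Lemmas 5.2 and 5.3 then provide a $J$ for which all gradient lines are regular, and Theorem III applies. ∎
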